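\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Det}{\mathcal{D}et\,}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{^{\otimes 2}}

\begin{document}

\title[Joint H\"older and Sobolev flexibility]{Joint H\"older and Sobolev flexibility for the Monge-Amp\`ere equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a right hand side $f\in L^q$, we prove that very weak solutions of the planar Monge-Amp\`ere equation in $\mathcal C^{1,\alpha}\cap W^{1+s,p}$ are dense in $\mathcal C^0$ whenever $\alpha<\min\{1/3,1-1/q\}$, $s<1$ and $(s-\alpha)p<2-6\alpha$. The endpoint $s=1$ is attained for H\"older continuous $f$. It is not attained for continuous $f$: a generic negative continuous right hand side admits no local solution in $W^{2,1}$.
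\end{abstract}

\maketitle

\section{Introduction.}

We are concerned with the equation
\begin{equation}\label{MA}
\Det\nabla^2v:=-\tfrac12\,\mathrm{curl}\,\mathrm{curl}\,(\nabla v\otimes\nabla v)=f\qquad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^2$ is open and bounded. Lewicka and Pakzad \cite[Theorem 1.1]{LP} proved that for $f\in L^q$ its $\mathcal C^{1,\alpha}$ solutions are dense in $\mathcal C^0(\bar\Omega)$ when $\alpha<\min\{1/7,1-1/q\}$. The exponent $1/7$ was raised to $1/5$ by Cao and Sz\'ekelyhidi \cite{CS1}, and to $1/3$ by Cao, Hirsch and Inauen \cite{CHI1}. The estimates in these papers are uniform in space, so they give no more derivatives in a Sobolev norm than in a H\"older norm. We show that flexible solutions can have considerably more Sobolev regularity without giving up the H\"older exponent, and we find an obstruction at two derivatives.

\subsection{H\"older and Sobolev regularity of flexible solutions.}
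Our first result keeps the hypothesis on $f$ made in \cite{LP}.

\begin{theorem}\label{th1}
Let $f\in L^q(\Omega)$ with $1<q<\infty$. Fix $0<s<1$, $1\le p<\infty$ and $\alpha$ such that:
\begin{equation}\label{range}
0<\alpha<\min\Big\{\frac13,\,1-\frac1q\Big\},\qquad (s-\alpha)p<2-6\alpha .
\end{equation}
Then the solutions to \eqref{MA} of class $\mathcal C^{1,\alpha}(\bar\Omega)\cap W^{1+s,p}(\Omega)$ are dense in $\mathcal C^0(\bar\Omega)$.
\end{theorem}

Every exponent $\alpha$ of \cite{CHI1} is allowed, together with some $s>\alpha$. For $p=2$ the second condition reads $s<1-2\alpha$. For more regular data, \eqref{range} remains sufficient at $s=1$.

\begin{theorem}\label{th2}
Let $f\in\mathcal C^{0,\gamma}(\bar\Omega)$ for some $\gamma\in(0,1)$. Fix $1\le p<2$ and:
$$0<\alpha<\frac{2-p}{6-p}.$$
Then the solutions to \eqref{MA} of class $\mathcal C^{1,\alpha}(\bar\Omega)\cap W^{2,p}(\Omega)$ are dense in $\mathcal C^0(\bar\Omega)$. They also satisfy $\det\nabla^2v=f$ almost everywhere.
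\end{theorem}

Thus the whole range $\alpha<1/7$ is attained in $W^{2,4/3}$. One would like to have Theorem \ref{th2} for the data of Theorem \ref{th1}. This is false, even for continuous $f$.

\begin{theorem}\label{th3}
In the complete metric space $X=\{f\in\mathcal C^0(\bar\Omega);\ f\le-1\}$, those $f$ for which \eqref{MA} has a $W^{2,1}$ solution on some disc in $\Omega$ form a meagre set.
\end{theorem}

\subsection{Convex integration with concentrated defects.}
Each stage of our iteration has two parts. Smooth corrugations first reduce the size of the defect. The surface is then replaced by a piecewise affine one whose defect is negligible. Its folds can be rounded at no cost in the defect, so a substantial defect survives only near the vertices. The first part produces the H\"older exponent, and the second the Sobolev exponents. For Theorem \ref{th2} we also remove the defect exactly on most of the domain.

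The scheme goes back to \cite{CDS,LP}. The corrugation step is a variable-scale version of the iterated integration by parts in \cite{CHI2}, which uses an idea of K\"all\'en \cite{Ka}. Defects that degenerate at the boundary of an open set appear in \cite{CS2}. The folding pattern is a small-slope version of the construction of Zalgaller and Burago \cite{Za,BZ}. Piecewise affine maps with rounded folds were used for thin sheets by Conti and Maggi \cite{CM}. The closest work we know of is the recent preprint \cite{SE}, on sharp energy bounds for confined flat sheets, which also works with defects close to $\beta^2\Id$, where $\beta$ vanishes on the boundary of a subregion. Its setting corresponds to $f=0$, and we claim no novelty for the bare Sobolev statement in that case. Our contributions are the joint range \eqref{range}, the treatment of general $f$, and Theorem \ref{th3}.

\subsection{Rigidity versus flexibility.}
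Li, Pakzad and Schikorra \cite[Theorem 2]{LPS} proved that for $2/3\le s<1$, every $v\in W^{1+s,2/s}_{loc}$ with vanishing distributional Hessian determinant is developable: $\nabla v$ is continuous, and it is constant on a segment through any given point. The case $s=1$ is in \cite{Pa}. At this regularity the distributional determinant agrees with \eqref{MA}. A developable $v\in\mathcal C^0(\bar\Omega)$ attains its maximum on $\partial\Omega$, as one sees at an extreme point of the set of maximizers. Such functions are therefore not dense, and we obtain:

\begin{corollary}
Let $1\le p\le3$, $0<s\le1$ and $1<q<\infty$. The solutions to \eqref{MA} in $\mathcal C^1(\bar\Omega)\cap W^{1+s,p}(\Omega)$ are dense in $\mathcal C^0(\bar\Omega)$ for every $f\in L^q(\Omega)$ if and only if $s<\min\{1,2/p\}$.
\end{corollary}

Indeed, sufficiency is Theorem \ref{th1} with $\alpha$ small. Necessity follows from Theorem \ref{th3} when $s=1$, and from \cite{LPS} with $f=0$ when $2/p\le s<1$. Likewise, $p<2$ is optimal in Theorem \ref{th2}.

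We do not determine the optimal joint range. For $p\le 3$, interpolation gives $\nabla v\in W^{2/3,3}_{loc}$ once $(s-\alpha)p>2-3\alpha$. The best coefficient of $\alpha$ on the right hand side of \eqref{range} thus lies between $3$ and $6$. Nor do we improve the H\"older exponent $1/3$ taken by itself.

\subsection{Notation.}
We write $a\ot=a\otimes a$, $\cE u=2\,\sym\nabla u$ and $\cL S=-\frac12\mathrm{curl}\,\mathrm{curl}\,S$, so that $\cL\cE=0$. The relation $a\approx b$ means $b/C\le a\le Cb$; for matrices it refers to quadratic forms. Functions on $\bar\Omega$ are restrictions of functions on $\R^2$.

\section{Subsolutions - preliminary results.}

Given $f\in L^\infty(\R^2)$, we call a pair $(v,D)$ of a Lipschitz function and a bounded symmetric matrix field on $\R^2$ \emph{admissible} if $\cL(\nabla v\ot+D)=f$. The field $D$ is the \emph{defect}. Admissibility is preserved by each \emph{move}, that is, by passing to $(v',D')$ with:
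\begin{equation}\label{move}
D'=D+\nabla v\ot-(\nabla v')\ot+\cE u .
\end{equation}
Adding an affine function $L$ to both $v$ and $v'$ only replaces $u$ by $u+(v'-v)\nabla L$. We may thus normalize $v$ locally by an affine function, as well as by sign and scaling. If $v\in\mathcal C^{1,1}$, then replacing $u$ by $u+z\nabla v$ gives the move:
\begin{equation}\label{move2}
v'=v+z,\qquad D'=D+2z\nabla^2v-\nabla z\ot+\cE u .
\end{equation}

A \emph{subsolution of level $M$ and ratio $\Lambda$} is an admissible pair, together with a compactly supported $M$-Lipschitz function $0\le\rho\le M$, such that:
$$|\nabla^2v|\le M,\qquad \rho^2\Id\le D\le\Lambda\rho^2\Id .$$
We set $U=\{\rho>0\}$ and $\ell=\rho/M\le \mathrm{dist}(\cdot,U^c)$. All moves will be made inside $U$, with $u=O(\ell)$ and with $v'-v$ and its gradient vanishing at $\partial U$. They extend by zero to moves on $\R^2$. Indeed, cutting $u$ off at distance $\epsilon$ from $U^c$ changes $\cE u$ by a bounded amount on a set whose measure tends to $0$.

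The cone $|x|$ has $\Det\nabla^2|x|=\pi\delta_0$, so $\Gamma=\pi^{-1}|x|^{-2}x\ot$ satisfies $\cL\Gamma=\delta_0$. Hence a bounded field $S$ with $\cL S=g\in L^\infty$ on a disc or square $Q$ of diameter $l$ can be written as:
\begin{equation}\label{pot}
S=\cE w+S',\qquad S'=\Gamma*(g1_Q)\in\mathcal C^0,\qquad |S'|\le Cl^2\|g\|_\infty .
\end{equation}
By the Korn and Morrey inequalities, on a disc, square or nondegenerate triangle of diameter $l$, a field $w$ is within $Cl\|\cE w\|_\infty$ of an infinitesimal rigid motion.

The next three sections lead to the following `stage'.

\begin{proposition}\label{stage}
Fix $0<\mu<1/2$, $0<\nu<2-4\mu$, $\theta>0$ and $\gamma\in(0,1)$. There is $\Lambda\ge3$ such that for every large $b$ there are $C,c_*>0$ with the following property. If $(v,D,\rho)$ is a subsolution of level $M$ and ratio $\Lambda$, and $\|f\|_\infty\le c_*M^2$, then there is a subsolution $(v',D',\rho')$ of level $bM/2$ and ratio $\Lambda$ with:
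\begin{equation}\label{st1}
|v'-v|\le C\rho^2/M,\qquad|\nabla v'-\nabla v|\le C\rho,\qquad\rho'\le b^{-\mu}\rho,
\end{equation}
\begin{equation}\label{st2}
\int(\rho')^\theta\le b^{-\nu-\mu\theta}\int\rho^\theta .
\end{equation}
If $\|f\|_{0,\gamma}\le c_*M^2$, then in place of \eqref{st2} one can achieve:
\begin{equation}\label{st3}
|\{\rho'>0\}|\le b^{-\nu}|\{\rho>0\}| .
\end{equation}
\end{proposition}

\section{The corrugation step - reducing the size of the defect.}

\begin{proposition}\label{corr}
Fix $\Lambda\ge1$ and $\ve,\tau\in(0,1)$. For every large $\sigma$ there is $c_*>0$ such that the following holds. Let $(v,D,\rho)$ be a subsolution of level $M$ and ratio $\Lambda$, with $\|f\|_\infty\le c_*M^2$. A move gives $(v_1,D_1)$, with $v_1$ smooth and $D_1$ continuous in $U$, such that for $M_1=\sigma^{1+\ve}M$ and some $\rho_1\approx\sigma^{-1/2}\rho$:
\begin{equation}\label{good}
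|\nabla^2v_1|+|\nabla\rho_1|\le\tau M_1,\qquad|D_1-\rho_1^2\Id|\le\tau\rho_1^2 .
\end{equation}
Moreover $|v_1-v|\le C\rho\ell$ and $|\nabla v_1-\nabla v|\le C\rho$. The constants $C$ are independent of $\sigma$.
\end{proposition}

\begin{proof}
Write $g\in\cS(m,\kappa)$ if $|\nabla^ng|\le C_nm(\kappa/\ell)^n$ in $U$ for all $n\ge0$. Whitney's regularization gives $\tilde\rho\in\cS(\rho,1)$ with $\tilde\rho\approx\rho$. Let $\chi_j=\chi(2^j\tilde\rho/M)$, where $\chi\in\mathcal C_c^\infty(1/2,2)$ is such that $\sum_{j\in\mathbb Z}\chi_j^2=1$ in $U$. Only consecutive $\chi_j$ overlap, and $\ell\approx2^{-j}$ on the support of $\chi_j$.

{\bf 1. Mollification.} Let $\varphi$ be a radial mollifier, and let $\Phi$ be the compactly supported radial solution of $\Delta\Phi=\varphi-\delta_0$. For a small constant $t$ put $l_j=t2^{-j}$, $\varphi_j=l_j^{-2}\varphi(\cdot/l_j)$ and $\Phi_j=\Phi(\cdot/l_j)$. Define $\tilde v=\sum\chi_j^2\,v*\varphi_j$. Then $|\nabla^n(\tilde v-v)|\le CM(t\ell)^{2-n}$ for $n\le2$. Also $\nabla^2\tilde v\in\cS(M,1)$, because the kernels $\varphi_j-\varphi_i$ annihilate affine functions. By \eqref{move2}, $\tilde v$ has a defect $D_*=D+O(t^2\rho^2)$, and $\cL D_*=f-\det\nabla^2\tilde v$.

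Every symmetric field $S$ satisfies:
$$\Delta S=\cE\big(\mathrm{div}\,S-\tfrac12\nabla\mathrm{tr}\,S\big)-2(\cL S)\Id .$$
Apply this to $S=\Phi_j*D_*$, and call $u_j$ the field in parentheses. Then $|u_j|\le Cl_j\rho^2$ on the support of $\chi_j$, and $D_*+\cE\sum\chi_j^2u_j=\tilde D+E$, where:
$$\tilde D=\sum\chi_j^2\big(D_**\varphi_j-2(\Phi_j*\det\nabla^2\tilde v)\Id\big)+2\sum\sym(u_j\otimes\nabla\chi_j^2),$$
and $E=2\sum\chi_j^2(\Phi_j*f)\Id$. The field $E$ is continuous and $|E|\le Cc_*\rho^2$. For $t$ small, $\tilde D\approx\rho^2\Id$. Finally $\tilde D\in\cS(\rho^2,1)$. Indeed, in the last sum we may locally replace $u_j$ by $u_j-u_i$, and $\Phi_j-\Phi_i$ is smooth.

{\bf 2. Decomposition.} The values of $\tilde D/\tilde\rho^2$ lie in a fixed compact set of positive definite matrices. Choose pairwise non-parallel unit vectors $\xi_1,\dots,\xi_N=e_2$ such that this set lies in the interior of the cone generated by the $\xi_i\ot$. A partition of unity gives smooth positive functions $\Psi_i$ with $G=\sum\Psi_i(G)^2\xi_i\ot$ near that set. Put:
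$$\kappa=\sigma^{\ve/(2N)},\qquad\kappa_i=\kappa^i\ \ (0\le i<N),\qquad\kappa_N=\kappa^N\sigma,\qquad\lambda_{ij}=\kappa_i2^j,$$
and $Q_i(a)=\sum_j\lambda_{ij}^{-2}\nabla(\chi_ja)\ot$. Starting from $D^0=\tilde D-\sigma^{-1}\tilde\rho^2\Id$, define:
$$a_i^n=\tilde\rho\,\Psi_i(D^n/\tilde\rho^2),\qquad D^{n+1}=D^0-\sum_{i<N}Q_i(a_i^n).$$
By induction, $D^{n+1}-D^n\in\cS(\rho^2\kappa^{-2n-2},1)$. After boundedly many iterations we have $a_i\in\cS(\rho,1)$ with $a_i\approx\rho$ and:
\begin{equation}\label{dec}
\tilde D=\sigma^{-1}\tilde\rho^2\Id+\sum_{i\le N}a_i^2\xi_i\ot+\sum_{i<N}Q_i(a_i)+O\big(\rho^2/(\kappa\sigma)\big).
\end{equation}

{\bf 3. Oscillations.} We make $N$ successive moves \eqref{move2}. Before the $i$-th, the current function $v$ has $\nabla^2v\in\cS(M\kappa_{i-1},\kappa_{i-1})$. For an amplitude $a\in\cS(\rho,\kappa_{i-1})$ we take:
$$z=\sqrt2\sum_j\chi_j\,a\,\lambda_{ij}^{-1}\sin(\lambda_{ij}\,x\cdot\xi_i)\in\cS(\rho\ell/\kappa_i,\kappa_i).$$
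Then $2z\nabla^2v-\nabla z\ot$ equals $-a^2\xi_i\ot-Q_i(a)$ plus a locally finite sum of real parts of terms $(B_0\xi_i\ot+B_1)e^{\mathrm i\lambda x\cdot\xi_i}$. Here $\lambda$ is one of $\lambda_{ij}$, $2\lambda_{ij}$, $3\lambda_{ij}$, and:
$$B_0\in\cS(\rho^2,\kappa_{i-1}),\qquad B_1\in\cS(\rho^2\kappa_{i-1}/\kappa_i,\kappa_{i-1}).$$
For a vector field $h$ we have the identity:
\begin{equation}\label{ibp}
2\,\sym(h\otimes\xi_i)e^{\mathrm i\lambda x\cdot\xi_i}=\cE\big(he^{\mathrm i\lambda x\cdot\xi_i}/(\mathrm i\lambda)\big)-(\cE h)e^{\mathrm i\lambda x\cdot\xi_i}/(\mathrm i\lambda).
\end{equation}
It replaces such a term, up to a move, by one smaller by the factor $\kappa_{i-1}/\kappa_i$.

For $i<N$ take $a=a_i$. Every symmetric matrix has the form $2\,\sym(h\otimes\xi_i)+Fe_2\ot$, with $F=0$ for $\xi_i\ot$. Applying \eqref{ibp} boundedly many times thus reduces the oscillating terms to $F_ie_2\ot+O(\rho^2/(\kappa\sigma))$, where $F_i\in\cS(\rho^2/\kappa,\kappa_i)$.

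For $i=N$ take $a=(a_N^2+\sum F_i)^{1/2}$ and apply \eqref{ibp} once, to the terms with $B_0$. All remaining errors, including $Q_N(a)$, are $O(\rho^2/(\kappa\sigma))$. By \eqref{dec}, the final defect is $\sigma^{-1}\tilde\rho^2\Id+E+O(\rho^2/(\kappa\sigma))$. The final Hessian is at most $CM\sigma^{1+\ve/2}$. We conclude with $\rho_1=\sigma^{-1/2}\tilde\rho$.
\end{proof}

\section{The folding step - concentrating the defect.}\label{fold}

In this section and the next, $(v,D,\rho,M)$ denote the data in \eqref{good}, and $\tau$ is a small absolute constant. Thus $\ell=\rho/M$ is $\tau$-Lipschitz. We first need an acute mesh; compare \cite{BEG}.

\begin{lemma}\label{mesh}
The set $U$ has a locally finite triangulation $\cT$ by acute triangles of diameter $\approx\ell$, whose shapes belong to a fixed finite list.
\end{lemma}

\begin{proof}
Let $\cT_j$ be the nested tilings of $\R^2$ by equilateral triangles of side $2^{-j}$. Call a triangle of $\cT_j$ \emph{large} if $\ell<2^{-j}$ at all three vertices, and let $\Omega_j$ be the union of the large triangles. Since $\ell$ is $\tau$-Lipschitz, $\mathrm{dist}(\Omega_{j+1},\Omega_j^c)\ge10\cdot2^{-j}$. The triangles of $\cT_j$, $j\in\mathbb Z$, which lie in $\Omega_{j-1}$ and are not large, tile $U$. On each of them $\ell\approx2^{-j}$.

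Such a triangle shares at most one side with a large triangle of $\cT_j$, since otherwise it would be large. If it does, bisect it through the midpoint of that side. Then push the midpoint along the bisector, away from the opposite vertex, by a small fixed multiple of $2^{-j}$. The two right angles become acute, and all other angles stay acute.
\end{proof}

\begin{lemma}\label{ori}
For each $\epsilon\in(0,\tau)$, a move gives a pair $(V,\epsilon G+E)$ with the following properties. The field $G$ is constant on the triangles of $\cT$, and:
$$|G-\rho^2\Id|\le C\tau\rho^2,\quad|E|\le C\|f\|_\infty\ell^2,\quad|V-v|\le C\rho\ell,\quad|\nabla V-\nabla v|\le C\rho .$$
The function $V$ is affine on the triangles of a triangulation $\cT'$ of $U$, with diameters $\approx\ell$ and angles bounded below. Moreover:
\begin{itemize}
\item[(i)] the jump of $\nabla V$ across each edge of $\cT'$ has size $\approx\rho$;
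\item[(ii)] for each vertex $a$ of $\cT'$ there are an affine function $L$ and a sign such that $\pm(V-L)\approx\rho|x-a|$ on the triangles containing $a$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1. Interpolation.} Let $I$ denote piecewise affine interpolation on $\cT$. For a continuous symmetric field $S$, let $\Pi S$ be the piecewise constant field for which $\Pi S(e,e)$ is the average of $S(e,e)$ along each edge $e$. Then $\Pi\cE w=\cE Iw$ whenever $\cE w$ is continuous.

Take $S=\nabla v\ot+D$, so that $\cL S=f$. For each vertex $a$, use \eqref{pot} to write $S=\cE w_a+O(\|f\|_\infty\ell^2)$ on a disc containing the adjacent triangles. Put $u=\sum\phi_a(w_a-Iw_a)$, where $\phi_a$ are the hat functions. On each triangle, $w_a-w_{a'}$ is within $C\|f\|_\infty\ell^3$ of a rigid motion, and $I$ preserves rigid motions. As $\sum\nabla\phi_a=0$, we get:
$$S=\Pi S+\cE u+E,\qquad|E|\le C\|f\|_\infty\ell^2 .$$
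Define $G=\Pi S-(\nabla Iv)\ot$. For a unit vector $e$ along an edge, $G(e,e)$ is the average of $D(e,e)$ plus the variance of $\partial_ev$ on that edge. Hence $|G-\rho^2\Id|\le C\tau\rho^2$. It remains to find continuous piecewise affine $V,W$ with:
\begin{equation}\label{exact}
\nabla V\ot+\cE W=g:=(\nabla Iv)\ot+G',\qquad G'=(1-\epsilon)G .
\end{equation}
For affine $V,W$ on a triangle, \eqref{exact} holds if and only if its three sides $[x,x']$ are \emph{exact}, meaning that:
$$(V(x')-V(x))^2+2(W(x')-W(x))\cdot(x'-x)=g(x'-x,x'-x).$$

{\bf 2. The pattern.} At the vertices of $\cT$ set $V=v$ and $W=0$. In a triangle $T\in\cT$, let $O$ and $R$ be the circumcentre and circumradius in the metric $G'$. Set $V(O)=Iv(O)+R$ and $W(O)=-R\nabla Iv$. The segments from $O$ to the vertices of $T$ are exact.

Consider an edge with endpoints $a_\pm=(\pm h,0)$, in Cartesian coordinates $(x,y)$. The value $k_0^2=G'_{11}$ is the same on its two sides. Let $\bar v$ be the average of the two affine functions that represent $Iv$ there. The piecewise constant field $B=g-\nabla\bar v\ot-k_0^2e_1\ot$ has $B_{11}=0$. Therefore:
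\begin{equation}\label{roof}
V=\bar v+k_0(h-|x|),\qquad W=-k_0(h-|x|)\nabla\bar v+y\,(B_{12},\tfrac12B_{22})
\end{equation}
is a continuous solution of \eqref{exact} on the two adjacent triangles, with the prescribed values at $a_\pm$. In $T$, say on the side $y>0$, we choose a point $P=(0,y_P)$ such that $PO$ is exact when the values at $P$ are taken from \eqref{roof}. Let $P'$ be the analogous point on the other side. We use \eqref{roof} on the triangles $a_\pm PP'$, and interpolate affinely on the triangles $a_\pm PO$. These triangles form $\cT'$, and \eqref{exact} holds on all of them.

{\bf 3. Nondegeneracy.} We must check that $P$ exists inside the triangle $a_-a_+O$, and that (i) and (ii) hold. The point $P$ and the function $V-Iv$ are unaffected by adding an affine function to $v$. After normalization, the data are thus within $C\tau$ of the model case $Iv=0$, $G'=\Id$. There are finitely many shapes, so it suffices to verify these open conditions in the model case.

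There $O=(0,d)$ with $d>0$ and $R^2=h^2+d^2$. Formula \eqref{roof} reads $V=h-|x|$, $W=(0,y/2)$. Exactness of $PO$ is the equation $(R-h)^2=d(d-y_P)$. It has the simple root $y_P=2h/m\in(0,d)$, where $m=(R+h)/d$. On $a_\pm PO$ we find $V=-h+|x|+my$.

The gradient jumps across $PP'$, $PO$ and $a_\pm P$ are visibly nonzero. Along $a_\pm O$ the inner normal derivative of $V$ is $-(d+mh)/R<0$, and it is negative from the other side too. This proves (i). Since $0=V(a_\pm)<V(P)=h<V(O)=R$, the vertices of $\cT$ are strict minima and $O$ is a strict maximum. Near $P$ we have $V-\frac m2y=\big|h-|x|-\frac m2y\big|$, so $V-\frac{3m}4y$ has a strict minimum at $P$. This proves (ii).
\end{proof}

We now round the folds. Property (ii) lets us create the positive defect needed near the vertices.

\begin{proposition}\label{round}
Fix $K\ge1$ and $\ve\in(0,1)$. For every small $\eta$ there is $c_*>0$ such that, if $\|f\|_\infty\le c_*M^2$, a move gives $(v_2,D_2)$ with:
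$$|v_2-v|\le C\rho\ell,\quad|\nabla v_2-\nabla v|\le C\rho,\quad|\nabla^2v_2|\le CM/\eta,\quad D_2\approx\rho_2^2\Id,$$
where $\rho_2\le C\rho$ is $CM/\eta$-Lipschitz. There is a union of discs $Z$ such that for each $T\in\cT$:
\begin{itemize}
\item[(a)] $|Z\cap T|\le C\eta^{2-2\ve}|T|$, while on $T\setminus Z$ we have $D_2=\eta^KG+E$ and $\rho_2\approx\eta^{K/2}\rho$;
\item[(b)] boundedly many segments cut $T\setminus Z$ into regions where $\nabla^2v_2$ is constant, and either zero or of rank one with norm $\approx M/\eta$.
\end{itemize}
The constants $C$ depend only on $K$ and $\ve$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{ori} with $\epsilon=\eta^K$, and fix $k\ge(K+1)/\ve$. Near a vertex $a$ of $\cT'$, take $a$ as the origin, $\eta\ell(a)$ as the unit of length and $\rho(a)$ as the unit of slope. By (ii) we may assume that on $|x|\le c/\eta$ the function $V$ is $1$-homogeneous and $V\approx|x|$. Put $m(x)=(1+|x|)^{-k}$.

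{\bf 1. Pushing in the vertex.} On the sector spanned by unit vectors $e,e'$ along consecutive edges, let $S$ be the symmetric matrix with $S(\xi,\xi)=\xi_1\xi_2$ for $\xi=\xi_1e+\xi_2e'$. Since $V(e),V(e')\approx1$, we have $S(\xi,\xi)\le-c|\xi|^2$ for $\xi\perp\nabla V$. On each edge, the jump of $Sx$ is normal to the edge. By (i), there is thus a continuous function $\zeta=O(|x|)$, linear on the sectors, for which $w=Sx-\zeta\nabla V$ is continuous.

Let $\beta(t)$ be $(1+t)^{-k}$, smoothly cut off between $\eta^{-\ve}$ and $2\eta^{-\ve}$. Make the move \eqref{move} with $v'=V_1=V+z$, where:
$$z=c_2\Big(\int_V^\infty\beta\,dt+c_1\beta(V)\zeta\Big),\qquad u=-c_1c_2\beta(V)w .$$
The defect changes by:
$$2c_2\Big(\beta\,\nabla V\ot-c_1\beta S-c_1\beta'\,\sym(Sx\otimes\nabla V)\Big)-\nabla z\ot .$$
For $V\le\eta^{-\ve}$ we have $|\beta'||x|\le C\beta$. For small $c_1$ the expression in parentheses is therefore $\approx m\,\Id$. For small $c_2$, so is the whole change, because $|\nabla z|\le Cc_2m$. For $V\ge\eta^{-\ve}$ the change is $O(\eta^{K+1})$. On each closed sector $|\nabla^nz|\le Cm$ for $n=1,2,3$, and $z=0$ for $|x|\ge C\eta^{-\ve}$. These discs are disjoint for different vertices, and their union is $Z$.

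{\bf 2. Rounding the folds.} Let $g\in\mathcal C^{1,1}(\R)$ be even, with $g(t)=|t|$ for $|t|\ge1$. On $[0,1]$ let $g'$ interpolate linearly the values $0,A,1$ at $0,\frac12,1$, where $A=(\sqrt{41}-1)/4$. Then $\int(g'^2-1)\,dt=0$, and $g''$ is piecewise constant and nonzero on $(-1,1)$.

To each edge of $\cT'$ assign the width $r_e=r\eta\min\ell$, the minimum being over its endpoints, where $r$ is a small constant. In the units of either endpoint $r_e\approx r$. Let $(s,t)$ be the tangential and normal coordinates, and $n$ the unit normal. Near the edge write $V_1=\bar v+j(s)|t|$ with $\bar v\in\mathcal C^{1,1}$. Here $|j|\le C$, and $|j'|+|j''|+|\nabla^2\bar v|$ is at most $Cm$ in $Z$ and vanishes outside $Z$. With $g_e(t)=r_eg(t/r_e)$, make the move:
$$V_2=\bar v+j(s)g_e(t),\qquad u=(V_2-V_1)\nabla\bar v+\tfrac12j^2\Big(\int_{-\infty}^t(g_e'^2-1)\Big)n .$$
It is supported in the strip $|t|\le r_e$. The defect changes by:
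$$2(V_2-V_1)\nabla^2\bar v+O\big(r_e|jj'|+r_e^2j'^2\big),$$
which is $O(rm)$ in $Z$ and zero outside $Z$.

The strips overlap only in $|x|\le C_0r$. There we multiply $V_2-V_1(0)$ and $u$ by a cutoff that vanishes for $|x|\le C_0r$ and equals $1$ for $|x|\ge2C_0r$. This defines $v_2\in\mathcal C^{1,1}$ with $|\nabla^2v_2|\le C/r$. In $|x|\le2C_0r$ the defect has changed by at most a constant $C_1$ independent of $r$.

{\bf 3. Restoring positivity.} Add $\cE u$ to the defect, where $u=c_3\chi(x)(r+|x|)^{-1/2}x$, and $\chi$ is a cutoff equal to $1$ on $B_1$ and supported in $B_2$. Then $\cE u\ge c_3(r+|x|)^{-1/2}\Id$ on $B_1$, and $|\cE u|\le Cc_3$ elsewhere. Fix $c_3$ so small that the latter error is absorbed by the gain of step 1. Then fix $r$ so small that this gain also absorbs the errors $O(rm)$, and that $c_3(r+2C_0r)^{-1/2}\ge2C_1$.

None of these constants depends on $\eta$. For small $\eta$ and $c_*$, the term $\eta^KG$ absorbs $E$ and the errors $O(\eta^{K+1})$. In the original units we obtain $D_2\approx\rho_2^2\Id$, with:
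$$\rho_2=\rho\Big(\eta^{K/2}+\big(1+d/(\eta\ell)\big)^{-k/2}\Big),$$
where $d$ is the distance to the vertices of $\cT'$. The remaining assertions can be read off from the construction.
\end{proof}

\section{The freezing step - removing the defect on most of the domain.}\label{freeze}

This section is needed only for \eqref{st3}. We say that a square $Q$ \emph{can be frozen with parameters $(\delta,\omega,M_Q)$} if the admissible pair can be changed in a compact subset of its interior so that on $Q$:
$$|\nabla^2v|\le CM_Q,\qquad D\approx\rho_Q^2\Id,\qquad|\{\rho_Q>0\}|\le C\omega|Q|,$$
where $\rho_Q\ge0$ is $CM_Q$-Lipschitz and equals $\sqrt\delta$ on $\partial Q$. The constants in this section are absolute, and $\omega$ is small depending on $\gamma$.

For a square of side $L$ we fix a cutoff $\chi$, equal to $1$ at distance $\ge\omega L$ from the boundary, with:
$$|\nabla\chi|\le C(\omega L)^{-1}\min\{\chi,1-\chi\}^{3/4},\qquad|\nabla^2\chi|\le C(\omega L)^{-2}.$$

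\begin{lemma}\label{fr1}
There is $c_0>0$ with the following property. Let $Q$ have side $L\le1$, and let $\nabla^2v=H$ be constant on $Q$, of rank one, with kernel along a diagonal. Assume:
$$\delta=\omega^9|H|^2L^2,\qquad|D-\delta\Id|\le c_0\delta,\qquad\|f\|_{0,\gamma}\le\omega^{10}|H|^2 .$$
Then $Q$ can be frozen with parameters $(\delta,\omega,|H|)$.
\end{lemma}

\begin{proof}
Normalize so that the sides of $Q$ are parallel to the axes and all entries of $H$ equal $\frac12$. Call an axis-parallel square of side $L$ \emph{prepared with parameter $\omega$} if on it $\nabla^2v$ is a constant $H'$ with $|H'-H|\le\frac1{100}$, and:
$$|f-\det H'|\le\omega^{10},\qquad|D-\delta\Id|\le c_0\delta,\qquad\text{where }\delta=\omega^9L^2 .$$
The square $Q$ is prepared. We describe one round on a prepared square.

{\bf 1. The grid.} Divide the square into cells of side $l=L/\lceil\omega^{-3}\rceil$, so that $\delta\approx\omega^3l^2$. Put $\delta_+=(\omega/2)^9l^2$. Fix a smooth bump $\beta\ge0$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$, and let $K_0$ be a large constant. With the origin at a corner, set:
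$$z_i(x_i)=r^2\sum_{n\in\mathbb Z}\beta^2\big((x_i-nl)/r\big),\qquad i=1,2 .$$
Choose $r\approx\omega l$ so that $K_0z_i$ has mean $\delta-\delta_+$. Define $\omega_+$ by $\delta_+=\omega_+^9(l-2r)^2$, so that $\omega/2\le\omega_+\le2\omega/3$. We will verify in step 4 that $\mathrm{osc}\,f\le\omega_+^{10}$ on each cell.

{\bf 2. Correcting the cells.} Let $P$ be a cell on which $\chi\ge\frac12$, with centre $x_P$. Change the $22$ entry of $H'$ by $O(\omega^{10})$ to get $H_P$ with $\det H_P=f(x_P)$. Add to $v$ the quadratic $\frac12(H_P-H')(x-x_P,x-x_P)$, times a cutoff supported in $P$ and equal to $1$ at distance $\ge r/4$ from $\partial P$. This changes $\nabla^2v$ by $O(\omega^8)$, and $D$ by $O(\omega^{10}l^2)$.

On the square where the cutoff equals $1$ we now have $\cL D=f-f(x_P)$. By \eqref{pot}, there $D-\delta\Id=\cE w+O(\omega_+^{10}l^2)$ with $|w|\le Cc_0\delta l$. Subtract $\cE(\psi w)$, where $\psi$ is a cutoff supported in that square and equal to $1$ at distance $\ge r/2$ from $\partial P$. Then $E_1=D-\delta\Id$ satisfies $|E_1|\le Cc_0r^2$ within distance $r/2$ of $\partial P$, and $|E_1|\le C\omega_+\delta_+$ in the rest of $P$. On the other cells $\chi\le\frac23$ and $|E_1|\le c_0\delta$.

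{\bf 3. Moving the defect to the grid.} Let $u_i(x_i)$ be periodic, with $2u_i'=K_0z_i-\delta+\delta_+$ and $|u_i|\le C\delta l$. Make the move \eqref{move2} with $z=\chi(z_1+z_2)$ and the field $\chi(u_1,u_2)$. The Hessian stays bounded, and the new defect is:
$$\big((1-\chi)\delta+\chi\delta_+\big)\Id+\Big[\chi\sum_iz_i\big(2\nabla^2v+K_0e_i\ot\big)-\nabla z\ot\Big]+2\,\sym\big((u_1,u_2)\otimes\nabla\chi\big)+E_1 .$$
Since $z_i'^2\le Cz_i$ and $2H_{11}=2H_{22}=1$, for large $K_0$ the square bracket lies between $\frac12z\,\Id$ and $Cz\,\Id$. By Young's inequality, the next term is bounded by:
$$C\delta\omega^2(1-\chi)^{3/4}\le C\omega^{1/4}\big((1-\chi)\delta+\omega^7\delta\big),$$
and $\omega^7\delta\le C\omega\delta_+$. Also $z\ge r^2/2$ within distance $r/2$ of the boundary of each corrected cell. For small $c_0$, the defect is therefore comparable to $\rho_Q^2\Id$, where:
$$\rho_Q^2=(1-\chi)\delta+\chi(\delta_++z_1+z_2).$$
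The function $\rho_Q$ is $C$-Lipschitz. The cells on which $\chi\equiv1$, with margins of width $r$ removed, cover all but a fraction $C\omega$ of the square. On them $\rho_Q^2=\delta_+$, and they are prepared with parameter $\omega_+$.

{\bf 4. Iteration.} Repeat the round in each new prepared square. The parameters satisfy $2^{-j}\omega\le\omega_j\le(2/3)^j\omega$, and the cells of round $j$ have side at most $\omega^{3(j+1)}$. The oscillation of $f$ on them is at most $\omega^{10}(2\omega^{3(j+1)})^\gamma\le\omega_{j+1}^{10}$, as required. The changes of $H'$ sum to $O(\omega^{10})$, and the lost fractions of area sum to $O(\omega)$.

A point that leaves the prepared squares is never modified again, so all bounds are uniform. The functions $v$ converge in $\mathcal C^1$, the functions $\rho_Q$ uniformly, and the defects boundedly almost everywhere. The limit pair is admissible, and $\rho_Q=0$ at the points that stay in prepared squares forever.
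\end{proof}

On a flat square we first create curvature.

\begin{lemma}\label{fr2}
Let $v$ be affine on a square $Q$ of side $L\le1$. Assume $|D-G_0|\le\omega^{12}\delta$ for a constant matrix $G_0$ with $|G_0-\delta\Id|\le\delta/2$, and $\|f\|_{0,\gamma}\le\omega^{10}\delta$. Then $Q$ can be frozen with parameters $(\delta,\omega,\omega^{-27}\sqrt\delta/L)$.
\end{lemma}

\begin{proof}
Put $\delta_1=\omega^{11}\delta$. In suitable orthonormal coordinates, $G_0-\delta_1\Id=a_1^2e_1\ot+a_2^2e_2\ot$ with $a_i\approx\sqrt\delta$. Take $1$-periodic functions $g_1,g_2$ with $\int_0^1g_i'^2=1$, as follows. The function $g_1\in\mathcal C^{1,1}$ is a fixed one with $g_1''$ equal to a constant on one half-period and to its negative on the other. The function $g_2$ is smooth, vanishes on $[\omega,1]$, and satisfies:
$$|g_2|\le C\omega^{12},\qquad|g_2'|\le C\omega^{-1/2},\qquad|g_2''|\le C\omega^{-13}.$$
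With $\lambda=\omega^{-14}/L$, make two successive moves \eqref{move2}, using:
$$z_i=\chi a_ig_i(\lambda x_i)/\lambda,\qquad u_i=\frac{\chi^2a_i^2}{2\lambda}\Big(\int_0^{\lambda x_i}(g_i'^2-1)\Big)e_i .$$
The errors containing $\nabla\chi$, and the term $2z_2\nabla^2z_1$, are $O(\omega^{12}\delta)$. The defect becomes $(1-\chi^2)G_0+\chi^2\delta_1\Id+O(\omega\delta_1)$, and $|\nabla^2v|\le C\omega^{-27}\sqrt\delta/L$.

All but a fraction $C\omega$ of $Q$ is covered by disjoint squares of side $\omega/\lambda$, with diagonals along the axes, on which $\chi=1$, $z_2=0$ and $g_1''(\lambda x_1)$ is constant. On these, $\nabla^2v$ has rank one and norm $\approx\lambda\sqrt\delta$. Lemma \ref{fr1} applies to them, with defect size $\delta_1$ and a parameter $\approx\omega$. Outside them we take $\rho_Q^2=(1-\chi^2)\delta+\chi^2\delta_1$.
\end{proof}

\section{The `stage' and the iteration - a proof of Theorems \ref{th1} and \ref{th2}.}

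\noindent{\bf Proof of Proposition \ref{stage}.}

{\bf 1.} Fix $\ve>0$ with $2\mu+3\ve<1$ and $\nu<2-4\mu-8\ve$. Fix $K\ge120$ with $K\theta\ge4$. Put:
$$\sigma=b^{2\mu+\ve},\qquad\eta=b^{-(1-2\mu-3\ve)}.$$
Apply Proposition \ref{corr} and then Proposition \ref{round}. The resulting level is $C\sigma^{1+\ve}M/\eta$, which is at most $bM/2$ for large $b$. Moreover $\rho_2\le C\sigma^{-1/2}\rho$, and by (a):
$$\int\rho_2^\theta\le C\eta^{2-2\ve}\sigma^{-\theta/2}\int\rho^\theta .$$
Taking for $\rho'$ a constant multiple of $\rho_2$, we get \eqref{st1} and \eqref{st2} for large $b$. The ratio of the new subsolution depends only on $K$ and $\ve$, so $\Lambda$ can be fixed before applying Proposition \ref{corr}.

{\bf 2.} To prove \eqref{st3}, return to the notation of Section \ref{fold}. In each $T\in\cT$ evaluate $\rho$ and $\ell$ at one point, and put $\delta=\eta^K\rho^2$ and $L=\eta^3\ell$. Fill the regions in (b) with disjoint squares of side $L$, up to a set of area $C\eta^3|T|$. Where $\nabla^2v_2\neq0$, align a diagonal with its kernel.

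For small $c_*$, Lemma \ref{fr1} applies to the curved squares, with $\omega^9\approx\eta^{K-4}$. Lemma \ref{fr2} applies to the flat ones, with $\omega=\eta^2$. In both cases $\omega\le\eta^2$, $M_Q\le CM/\eta$ and $M_QL\le C\rho$, so the bounds \eqref{st1} persist.

Let $\rho_*=\rho_Q$ in the squares and $\rho_*=\rho_2$ elsewhere. Since $\rho_Q\approx\rho_2$ on $\partial Q$, we have $\rho_*(x)\le C(\rho_*(y)+M|x-y|/\eta)$. The infimum over $y$ of the expression in parentheses is thus an $M/\eta$-Lipschitz function comparable to $\rho_*$. We take a constant multiple of it as $\rho'$. It is positive on at most a fraction $C\eta^{2-2\ve}$ of each $T$, which gives \eqref{st3}. \qed

\medskip

In both theorems it suffices to approximate a given $v_0\in\mathcal C_c^\infty(\R^2)$. Suppose that $A$ is a continuous compactly supported field with $\cL A=f$ in $\Omega$. Take a cutoff $\psi$ equal to $1$ near $\bar\Omega$ and on the supports of $A$ and $v_0$. For a large constant $C_0$, the triple:
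\begin{equation}\label{init}
v_0,\qquad D_0=C_0\psi^2\Id+A-\nabla v_0\ot,\qquad\rho_0=(C_0/2)^{1/2}\psi
\end{equation}
is a subsolution of ratio $3$ and of any large level $M_0$. Its right hand side is $\cL(C_0\psi^2\Id+A)$, provided this is bounded. We put $M_n=b^nM_0$.

\medskip

\noindent{\bf Proof of Theorem \ref{th2}.}
Extend $f$ to a compactly supported function in $\mathcal C^{0,\gamma}(\R^2)$. Let $A$ be a cutoff of $\lambda\,\Id$, where $-\frac12\Delta\lambda=f$, so that $A\in\mathcal C^{2,\gamma}$. The hypothesis on $\alpha$ allows us to choose $\mu>\alpha/(1-\alpha)$ and $p<\nu<2-4\mu$. For large $M_0$, iterate Proposition \ref{stage} with \eqref{st3}, starting from \eqref{init}.

We get $\rho_n\le Cb^{-\mu n}$, with $C$ independent of $M_0$. By \eqref{st1}:
\begin{equation}\label{hol}
\|v_{n+1}-v_n\|_\infty\le C/M_n,\qquad[\nabla(v_{n+1}-v_n)]_{0,\alpha}\le Cb^{-\mu n(1-\alpha)}M_{n+1}^\alpha .
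\end{equation}
Both bounds are summable. So $v_n\to v$ in $\mathcal C^{1,\alpha}$, with $\|v-v_0\|_\infty\le C/M_0$. Since $D_n\to0$ uniformly, $v$ solves \eqref{MA}. Further:
$$\|\nabla^2(v_{n+1}-v_n)\|_{L^p}^p\le CM_{n+1}^p|\{\rho_n>0\}|\le CM_0^pb^{(p-\nu)n},$$
so $v\in W^{2,p}$. Finally, $\nabla v$ is differentiable in the $L^2$ sense almost everywhere. Blowing up \eqref{MA} at such a point gives $\det\nabla^2v=f$ there. \qed

\medskip

For rough $f$ we feed the data into the iteration gradually, as a sum of nonnegative fields.

\begin{lemma}\label{data}
Let $\mathrm{diam}\,\Omega<1$ and $f\in L^q(\Omega)$. Fix $0<\mu_1<q-1$, $\theta>0$, $c>0$ and $b\ge2$. There is a continuous compactly supported field $A$ with $\cL A=f$ in $\Omega$ and the following property. For each $M_0\ge1$, $A$ is a uniformly convergent sum of $\mathcal C^2$ fields $B_n\ge0$, $n\ge0$, with $\|\nabla^2(B_0+\dots+B_n)\|_\infty\le cM_n^2$. Moreover, $\varrho_n=\frac12(\mathrm{tr}\,B_n)^{1/2}$ satisfies $\varrho_n^2\Id\le B_n\le3\varrho_n^2\Id$ and, for $n\ge1$:
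$$\varrho_n\le CM_n^{-\mu_1},\qquad\int\varrho_n^\theta\le CM_n^{-2-\mu_1\theta},$$
with $C$ independent of $M_0$.
\end{lemma}

\begin{proof}
Extend $f$ by zero. The fields $\Gamma_\pm=\frac2\pi\Id\pm\Gamma$ have eigenvalues in $[\frac1\pi,\frac3\pi]$, and $\cL\Gamma_\pm=\pm\delta_0$. Let $\phi\ge0$ be smooth and supported in an annulus, with $\sum_{j\ge0}\phi(2^jx)=1$ for $0<|x|\le1$. For a dyadic square $Q$ of side $2^{-j}\le1$, put $m_Q=\int_Q|f|\le C4^{-j(1-1/q)}$ and:
$$A_Q=\sum_\pm\big(\phi(2^j\cdot)\Gamma_\pm\big)*(f_\pm1_Q).$$
Then $A_Q$ is supported in a fixed dilate of $Q$, and $|\nabla^iA_Q|\le C2^{ij}m_Q$ for $i\le2$. The sum $A=\sum A_Q$ converges uniformly, and $\cL A=f$ in $\Omega$.

Assign $Q$ to the least $n\ge0$ with $(1+j)^24^jm_Q\le c'M_n^2$. Let $B_n$ be the sum of the $A_Q$ assigned to $n$. The Hessian bound holds for small $c'$, because $\sum(1+j)^{-2}<\infty$. The eigenvalue bound is inherited from $\Gamma_\pm$.

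For $n\ge1$, a square assigned to $n$ has $(1+j)^24^jm_Q>c'M_{n-1}^2$. This forces $(1+j)^24^{j/q}\ge M_n^2/C$. It also shows that the generation $j$ part of $B_n$ is supported on a set of measure at most $C(1+j)^2M_n^{-2}$. That part is bounded by $C4^{-j(1-1/q)}$. Summing over the allowed $j$ gives both estimates with $q-1$ in place of $\mu_1$, up to powers of $\log(2M_n)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1}.}
By scaling, assume $\mathrm{diam}\,\Omega<1$. Put $\theta=p(1-s)$. At $\mu=\alpha/(1-\alpha)$, the inequality $sp<2-4\mu+\mu\theta$ is the second condition in \eqref{range}. We can therefore choose $\mu$, $\mu_1$ and $\nu$ with:
$$\frac\alpha{1-\alpha}<\mu<\mu_1<\min\Big\{\frac12,q-1\Big\},\qquad0<\nu<2-4\mu,\qquad sp<\nu+\mu\theta .$$
Fix $b$ as in Proposition \ref{stage}, so large that $2^\theta b^{sp-\nu-\mu\theta}<1$. Apply Lemma \ref{data} with a small $c$. For large $M_0$, the functions $f_n=\cL(C_0\psi^2\Id+B_0+\dots+B_n)$ satisfy $\|f_n\|_\infty\le c_*M_n^2$. Also, $\varrho_n$ is $M_n/2$-Lipschitz, since the square root of a nonnegative function $h$ is $C\|\nabla^2h\|_\infty^{1/2}$-Lipschitz.

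Start from \eqref{init} with $B_0$ in place of $A$. As $0\le B_0\le A$, neither $C_0$ nor $\psi$ depends on $M_0$. Given the $n$-th subsolution, apply Proposition \ref{stage} with right hand side $f_n$, and set:
$$v_{n+1}=v',\qquad D_{n+1}=D'+B_{n+1},\qquad\rho_{n+1}=\big((\rho')^2+\varrho_{n+1}^2\big)^{1/2}.$$
This is a subsolution of level $M_{n+1}$ for $f_{n+1}$. By induction and Lemma \ref{data}:
$$\rho_n\le Cb^{-\mu n},\qquad\int\rho_n^\theta\le C\big(2^\theta b^{-\nu-\mu\theta}\big)^n,$$
with $C$ independent of $M_0$. Thus \eqref{hol} holds, and $v_n$ converges in $\mathcal C^{1,\alpha}$ to a solution $v$ of \eqref{MA} with $\|v-v_0\|_\infty\le C/M_0$.

The field $h=\nabla(v_{n+1}-v_n)$ satisfies $|h|\le C\rho_n$ and $|\nabla h|\le2M_{n+1}$. By symmetry, we may restrict the Gagliardo integral to $\rho_n(y)\le\rho_n(x)$, which gives:
$$[h]_{W^{s,p}}^p\le C\iint\frac{\min\{M_{n+1}|x-y|,\rho_n(x)\}^p}{|x-y|^{2+sp}}\,dy\,dx\le CM_{n+1}^{sp}\int\rho_n^\theta .$$
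The right hand side decays geometrically, so $v\in W^{1+s,p}$. \qed

\section{Rigidity at two derivatives - a proof of Theorem \ref{th3}.}

The Hessian of a $W^{2,1}$ function can change only by a square-summable amount across scales. We let $f$ oscillate in a direction that rotates from one scale to the next. Each time this direction is characteristic for the equation, the Hessian is forced to change.

It suffices to show that, for a fixed disc and a fixed $R$, the set of $f\in X$ having a solution with $\|\nabla^2v\|_{L^1}\le R$ on that disc is nowhere dense. By scaling, the disc is $B_2$. Fix $\delta>0$ and a smooth $f_0\le-1-\delta$.

{\bf 1. The perturbation.} Let $B$ be a large absolute constant, fixed in step 4. For a large integer $N$ put $n=\lceil N^{17/4}\rceil$, $\epsilon=N^{-11/4}$, and:
$$t_j=N^{-3}B^{-j},\qquad\xi_j=\Big(\cos\frac{\pi j}N,\sin\frac{\pi j}N\Big),\qquad S=\epsilon\sum_{j=1}^{nN}\pm\cos(x\cdot\xi_j/t_j).$$
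Since $nN\epsilon^2\le2N^{-1/4}$, Khintchine's inequality gives signs for which $\int_{B_2}|S|^{80}\le CN^{-10}$. Let $\tilde S$ be $S$ truncated at $\pm\delta$. Then $\|S-\tilde S\|_{L^1(B_2)}\le C\delta^{-79}N^{-10}$. For large $N$, the condition:
\begin{equation}\label{err}
\|f-f_0-S\|_{L^1(B_2)}<N^{-9}
\end{equation}
thus defines an open neighbourhood of $f_0+\tilde S$ in $X$. We show that, for large $N$, no $f$ in it has a solution $v$ with $\|\nabla^2v\|_{L^1(B_2)}\le R$. Suppose that it has one. The constants below are independent of $N$ and $v$.

{\bf 2. A square function bound.} This is a variant of Dorronsoro's estimate \cite{Do}. Let $F\subset\bar B_1$ be the closed set of points where the averages of $|\nabla^2v|$ over all concentric discs of radius at most $1$ are bounded by $CR$. For large $C$ we have $|F|\ge1$. Put $d=\mathrm{dist}(\cdot,F)$. Define $\beta(y,t)=0$ if $d(y)>2t$, and otherwise:
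$$\beta(y,t)^2=t^{-4}\inf_{P\ \mathrm{affine}}\int_{B(y,10t)}\big(|\nabla v-P|^2+d^2\big).$$
We claim that:
\begin{equation}\label{carl}
\sum_j\int\beta(y,t_j)^2\,dy\le C .
\end{equation}
Indeed, $\nabla v$ agrees almost everywhere on $F$ with a compactly supported $C$-Lipschitz map $g$. The Sobolev-Poincar\'e inequality gives $\int_{B(y,d(y)/2)}|\nabla v-g|^2\le Cd(y)^4$ for $y$ near $F$. The contribution of $g$ to \eqref{carl} is at most $C\|\nabla g\|_{L^2}^2$, by Plancherel's theorem. The rest is at most:
$$C\sum_jt_j^{-2}\int_{\{d\le12t_j\}}\big(|\nabla v-g|^2+d^2\big)\le C\int_{\{0<d\le12t_1\}}\big(d^{-2}|\nabla v-g|^2+1\big)\le C,$$
where the last bound follows from a Whitney covering.

Let $H(y,t)=(\nabla^2v*\varphi_t)(y)$, for a standard mollifier $\varphi$. If $d(y)\le2t$, there is a quadratic polynomial $P_{y,t}$ with Hessian $H(y,t)$ such that on $B(y,10t)$:
\begin{equation}\label{quad}
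t^{-3}\|v-P_{y,t}\|_{L^2}+t^{-2}\|\nabla(v-P_{y,t})\|_{L^2}\le C\beta(y,t).
\end{equation}
In particular $|H(y,t)-H(y',t')|\le C\beta(y,t)$ when $|y-y'|\le t$ and $t/B\le t'\le t$. Also $|H(x,t)|\le C$ for $x\in F$.

{\bf 3. A characteristic direction.} Let $T_j(x)$ be the rectangle centred at $x$, with half-sides $t_j$ along $\xi_j$ and $Nt_j$ along $\xi_j^\perp$. Let $c_1$ be a small absolute constant. Remove from $F$ those $x$ for which the average of $|f-f_0-S|$ over some $T_j(x)$ exceeds $c_1\epsilon$. By \eqref{err} and Chebyshev's inequality, the removed set has measure at most $CnN\epsilon^{-1}N^{-9}\le C/N$. Call the remainder $F'$.

Split the indices $j$ into $n$ blocks of $N$ consecutive ones. We claim that for each $x\in F'$ and each block $J$:
\begin{equation}\label{cost}
\sum_{j\in J}\sum_{|k|\le N}\beta\big(x+kt_j\xi_j^\perp,t_j\big)^2\ge N^{-3}/3 .
\end{equation}
Suppose not. If $d(y)\le2t$ and $\beta(y,t)$ is small, then in fact $d(y)\le t$. By induction on $|k|$, all the points in \eqref{cost} therefore satisfy $d\le t_j$, and \eqref{quad} applies to them.

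Testing \eqref{MA} with the mollifier gives $\det H(x,t_j)\le-1+C\beta(x,t_j)<0$. By the Cauchy-Schwarz inequality, $H(x,t_j)$ varies by at most $C/N$ over the block. The directions $\xi_j^\perp$, $j\in J$, are $\pi/N$-dense. Hence there is $j\in J$ with:
$$|H(x,t_j)(\xi_j^\perp,\xi_j^\perp)|\le C/N .$$

{\bf 4. The contradiction.} Rescale by $v\mapsto t_j^{-2}v(x+t_j\,\cdot)$, and take $\xi_j$ as the first coordinate direction. Write $\beta_k$ and $P_k$ for the quantities at the points $(0,k)$, and $H=\nabla^2P_0$. Then $|H_{22}|\le C/N$. The failure of \eqref{cost} gives $\Theta:=\sum_{|k|\le N}\beta_k\le1/N$. Moreover $|\nabla^2P_k-H|\le C\Theta$.

Take $\chi\in\mathcal C_c^\infty(-1,1)$ with integral $1$. Take a complex-valued $\psi\in\mathcal C_c^\infty(-1,1)$ orthogonal to $1,x_1,x_1^2$, with $\int\psi e^{-\mathrm ix_1}=1$ and $\int\psi e^{\mathrm ix_1}=0$. Test \eqref{MA} with $\phi=\psi(x_1)\chi(x_2/N)$. For $z=v-P_0$ we get:
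$$\int f\phi=\int z\,\mathrm{cof}H:\nabla^2\phi+\langle\Det\nabla^2z,\phi\rangle .$$
Insert a smooth partition of unity $\pi_k(x_2)$ at unit scale. Each function $\pi_k\,\mathrm{cof}H:\nabla^2\phi$ is $O(1/N)$ and is orthogonal to quadratic polynomials. By \eqref{quad}, the first term is thus at most $C\Theta/N$. In the second term write $z=(P_k-P_0)+(v-P_k)$ on the support of $\pi_k\phi$. Since $\int\pi_k\phi=0$, its $k$-th piece is at most $C(\Theta\beta_k+\beta_k^2)$. Consequently:
$$\Big|\int f\phi\Big|\le CN^{-2}.$$

On the other hand, the $j$-th term of $S$ contributes $\epsilon N/2$ in modulus. The $i$-th term contributes at most $C\epsilon NB^{-|i-j|}$, with an absolute $C$. For $i<j$ this follows from $\int\psi=0$, and for $i>j$ from an integration by parts. The function $f_0$ contributes $O(Nt_1)$, and $f-f_0-S$ contributes at most $Cc_1\epsilon N$. For $B$ large and $c_1$ small we get $|\int f\phi|\ge\epsilon N/4=N^{-7/4}/4$. This is a contradiction for large $N$, and \eqref{cost} follows.

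Finally, sum \eqref{cost} over the blocks and integrate over $F'$. By \eqref{carl} we obtain $nN^{-3}\le CN$, which is false for large $N$. The proof of Theorem \ref{th3} is complete. \qed

\end{document}
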